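\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}

\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[The shape of an attractor and its basin]{On the shape of a discrete attractor and its basin: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an attractor $K$ of a homeomorphism of a locally compact, metrizable ANR. S\'anchez-Gabites proved that the inclusion of $K$ in its basin of attraction is a shape equivalence exactly when $K$ has the shape of a polyhedron. We give a short proof of this theorem from the neighbourhood extension property of ANRs and the classical Whitehead theorem, with no pointed shape theory and no inverse sequences of groups. The argument also gives a version for noninvertible maps of arbitrary metrizable ANRs.
\end{abstract}

\maketitle

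\section{Introduction}

An attractor may have such poor local structure that maps into it reveal almost nothing about it. Borsuk's theory of shape \cite{borsuk1} works with maps into its neighbourhoods instead, and since the work of Hastings \cite{hastings} it has been the usual language for comparing an attractor $K$ with its basin of attraction $\A(K)$. For flows the comparison has the following outcome (see also \cite{gunthersegal,kapitanski,sanjurjo}).

\begin{theorem}\label{thm:flows}
For every attractor $K$ of a flow on a locally compact, metrizable absolute neighbourhood retract (ANR), the inclusion $i:K\subseteq\A(K)$ is a shape equivalence.
\end{theorem}

A homeomorphism comes with no homotopies, and the corresponding statement for discrete time is false. Partial analogues were found by Gobbino and Sardella \cite{gobbinosardella}, Gobbino \cite{gobbino}, and Mor\'on and Ruiz del Portal \cite{moron}. The effect of $i$ on \v{C}ech cohomology is studied in \cite{rps,hrs} and, for embeddings, in \cite{barge}. The question about shape was settled by S\'anchez-Gabites \cite{sg}, who showed that $i$ is a shape equivalence precisely when $K$ has polyhedral shape (Theorem \ref{thm:main} below).

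The proof in \cite{sg} is the only one we know of. It passes to a power of the homeomorphism to make $K$ connected, invokes the theorem that polyhedral shape implies pointed polyhedral shape, and compares the inverse and direct limits of a biinfinite sequence of homotopy groups. Injectivity of the comparison map is obtained from the theory of pointed FANRs, together with the joinability of Krasinkiewicz and Minc \cite{km}, which serves to move basepoints inside $K$. Surjectivity is obtained by propagating the Mittag--Leffler property along the sequence.

The purpose of this note is to prove the same theorem without any of these steps. We keep two ideas from \cite{sg}: to apply the Whitehead theorem to a polyhedral model of $K$, and to transport a neighbourhood shape retraction by the dynamics, as is done there to prove injectivity. What we add is that a \emph{deformation} can be transported together with the retraction, and that the two jointly give surjectivity in a few lines, even though neither respects basepoints.

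Section \ref{sec:statements} contains the definitions and statements, and Section \ref{sec:informal} explains the idea. The proof itself is in Section \ref{sec:main}. In Section \ref{sec:maps} we adapt it to noninvertible maps. The textbook facts on which it rests are stated in Appendix \ref{ap:shape}; no result of \cite{sg} is used in the proofs.

\section{Statement of results}\label{sec:statements}

Let $f:M\longrightarrow M$ be a continuous map. A compact set $K\subseteq M$ \emph{attracts} a set $C\subseteq M$ if each neighbourhood of $K$ contains $f^nC$ for all large $n$. When $f$ is a homeomorphism, $K$ is an \emph{attractor} if $fK=K$ and $K$ attracts all compact subsets of some neighbourhood of itself. The largest such neighbourhood is the \emph{basin of attraction} $\A(K)$; it is open and $f\A(K)=\A(K)$. As in \cite{sg}, a \emph{polyhedron} is the space of a locally finite simplicial complex, so it need not be compact or connected.

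The dyadic solenoid is an attractor of a homeomorphism of $\mathbb{R}^3$ whose inclusion in its basin is not a shape equivalence \cite[Example 2]{sg}. Some hypothesis is therefore needed, and the theorem we shall prove says which.

\begin{theorem}[S\'anchez-Gabites {\cite[Theorem 3]{sg}}]\label{thm:main}
Suppose that $f$ is a homeomorphism of a locally compact, metrizable ANR $M$ and that $K$ is an attractor of $f$. Then $i:K\subseteq\A(K)$ is a shape equivalence if and only if $K$ has the shape of a polyhedron.
\end{theorem}

Our proof of sufficiency uses the dynamics only once. Modifying that step gives the following result, in which $M$ need not be locally compact and $f$ need not be invertible.

\begin{theorem}\label{thm:maps}
Let $f$ be a continuous map of a metrizable ANR $M$ into itself, and let $K$ be a compact set with $fK\subseteq K$ that attracts every compact subset of $M$. Suppose that $K$ has the shape of a polyhedron and that $f|_K:K\longrightarrow K$ is a shape equivalence. Then $i:K\subseteq M$ is a shape equivalence if and only if $f$ is a homotopy equivalence.
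\end{theorem}

\section{An informal outline of the proof}\label{sec:informal}

\subsection{Where the homotopies come from}
Imagine first that $K$ is itself an ANR. Then a small neighbourhood $U$ of $K$ retracts onto $K$, and the retraction is homotopic to the inclusion of $U$ \emph{within $\A(K)$}. This has nothing to do with dynamics. If $K$ only has polyhedral shape the same is true in the shape category, a fact familiar from the theory of FANRs \cite{borsuk2,ms} which we prove directly below.

Since the homotopy is allowed to leave $U$, the inclusion $K\subseteq U$ may be far from an equivalence. What matters is that the property depends only on the topology of the triple $(\A(K),U,K)$. It therefore passes to the sets $f^{-n}U$, and these swallow every compact subset of the basin. In this way any given sphere or ball in $\A(K)$ can be deformed into $K$, in the sense of shape.

\subsection{How to deal with basepoints}
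These deformations move the basepoint. On the face of it they only show that loops of $\A(K)$ come from $K$ up to conjugation, and this is not enough for the Whitehead theorem. For instance, in the group of finitely supported permutations of $\mathbb{N}$ every finite subset can be conjugated into the stabilizer of $1$, which is a proper subgroup. (See \cite{ac} for the failure of unpointed Whitehead theorems.)

The way out is that one property of a based sphere \emph{is} invariant under free homotopy, namely being trivial. So we do not deform the sphere we are interested in. We first use the retraction to choose a candidate preimage for it, and then use the deformation only to show that the difference between the sphere and the image of the candidate is trivial.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

{\bf Notation.} The basin is open and invariant, and hence is a locally compact ANR on which $f$ is a homeomorphism. We may thus take $M=\A(K)$. For an open neighbourhood $U$ of $K$ we write $j_U:K\subseteq U$ and $k_U:U\subseteq M$ for the inclusions. A map and the shape morphism it induces are denoted by the same letter, and all homotopies are free. The labels (A1) to (A4) refer to Appendix \ref{ap:shape}.

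\begin{proof}[Proof of Theorem \ref{thm:main}]
($\Rightarrow$) If $P$ is a compact neighbourhood of $K$ then $M=\bigcup_{n\geq0}f^{-n}P$, so $M$ is separable. By (A3) it has the homotopy type of a polyhedron, and $K$ has the shape of that polyhedron.

($\Leftarrow$) Let $q:Q\longrightarrow K$ be a shape equivalence, where $Q$ is a polyhedron. Call an open neighbourhood $U$ of $K$ \emph{good} if there is a shape morphism $\rho:U\longrightarrow K$ such that, in the shape category,
\begin{equation}\label{eq:good}
\rho\,j_U=\id_K\qquad\text{and}\qquad i\,\rho=k_U.
\end{equation}

\medskip
{\it Claim 1.} $K$ has a good neighbourhood.

{\it Proof of claim.} By (A2) the morphism $q^{-1}$ is induced by a map $K\longrightarrow Q$, and by (A1) this extends to a map $e:V\longrightarrow Q$ on an open neighbourhood $V$ of $K$. Then $\rho:=qe$ satisfies $\rho j_V=\id_K$. Consequently $i\rho$ and $k_V$ both restrict to $i$ on $K$. Their target $M$ is an ANR, so by (A2) and (A1) they agree on a smaller open neighbourhood $U$ of $K$. The restriction of $\rho$ to $U$ satisfies \eqref{eq:good}. $_{\blacksquare}$

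\medskip
{\it Claim 2.} $K$ has an open neighbourhood $W$ such that, for every compact $C\subseteq M$, the set $W\cup C$ lies in a good neighbourhood.

{\it Proof of claim.} Take any open $W\supseteq K$ with compact closure, and let $U$ be good. Since $K$ attracts $\overline{W}\cup C$, this set lies in $f^{-n}U$ for some $n$. And $f^{-n}U$ is good, because $f^n$ is a homeomorphism of the triple $(M,f^{-n}U,K)$ onto $(M,U,K)$. $_{\blacksquare}$

\medskip
By (A2) there is a map $Q\longrightarrow W$ that induces $j_Wq$. Regard it as a map $a:Q\longrightarrow M$; as such it induces $iq$. The next claim finishes the proof, since it shows that $i=aq^{-1}$ is a shape equivalence.

\medskip
{\it Claim 3.} The map $a$ is a homotopy equivalence.

{\it Proof of claim.} Given a good $U\supseteq W$, write $k:=k_U$, let $b:Q\longrightarrow U$ be the map $a$ with its target restricted to $U$, and let $r:U\longrightarrow Q$ be a map that induces $q^{-1}\rho$. Then $rb$ induces $q^{-1}\rho j_Uq=\id_Q$ and $ar$ induces $i\rho=k$. By (A2) we have the following relations between ordinary maps:
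\begin{equation}\label{eq:maps}
kb=a,\qquad rb\simeq\id_Q,\qquad ar\simeq k.
\end{equation}
Claim 2 lets us choose $U$ so as to contain any prescribed compact set. By the Whitehead theorem (A4), it is enough to show that $a$ is bijective on path components and on all homotopy groups.

{\it Injectivity.} Let $d\geq0$ and let $s:\mathbb{S}^d\longrightarrow Q$ be a map such that $as$ is nullhomotopic. Choose $U$ to contain the image of a nullhomotopy. Then $bs$ is nullhomotopic, and hence so is $s\simeq rbs$. For $d=0$ this is injectivity on path components, and for $d\geq1$ it is injectivity on $\pi_d$ at every basepoint.

{\it Surjectivity.} Any $p\in M$ belongs to some $U$, and the homotopy $ar\simeq k$ joins it to $ar(p)$. Thus $a$ is onto on path components. Now let $d\geq1$, $x\in Q$, $y:=a(x)$ and $\beta\in\pi_d(M,y)$. Choose $U$ to contain the image of a representative of $\beta$, so that $\beta=k_*\gamma$ with $\gamma\in\pi_d(U,y)$. Since $rb$ is a homotopy equivalence, the composition
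\[
\pi_d(Q,x)\stackrel{b_*}{\longrightarrow}\pi_d(U,y)\stackrel{r_*}{\longrightarrow}\pi_d(Q,r(y))
\]
is an isomorphism. Hence there is $\alpha\in\pi_d(Q,x)$ with $r_*b_*\alpha=r_*\gamma$. Let $s:\mathbb{S}^d\longrightarrow U$ represent $\gamma^{-1}\cdot b_*\alpha$. By the choice of $\alpha$ the map $rs$ is nullhomotopic, and therefore so is $ks\simeq ars$. But $ks$ represents $\beta^{-1}\cdot a_*\alpha$, and a based sphere that is freely nullhomotopic represents the identity element. Thus $\beta=a_*\alpha$. $_{\blacksquare}$
\end{proof}

\section{Extending the proof to noninvertible maps}\label{sec:maps}

In the implication ($\Leftarrow$) above, the map $f$ and the local compactness of $M$ appear only in the proof of Claim 2. To extend the implication it is therefore enough to establish that claim anew.

\begin{proof}[Proof of Theorem \ref{thm:maps}]
Put $g:=f|_K$, so that $fi=ig$. If $i$ is a shape equivalence then so is $f=igi^{-1}$, and by (A2) $f$ is a homotopy equivalence.

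Conversely, suppose $f$ is a homotopy equivalence. Claim 1 provides $U$ and $\rho$ satisfying \eqref{eq:good}. For $n\geq0$ let $U_n$ be the preimage of $U$ under $f^n$, which is an open neighbourhood of $K$, and let $f_n:U_n\longrightarrow U$ be the restriction of $f^n$. The shape morphism $\rho_n:=g^{-n}\rho f_n$ satisfies
\[
\rho_nj_{U_n}=g^{-n}\rho j_Ug^n=\id_K,\qquad
f^ni\rho_n=i\rho f_n=k_Uf_n=f^nk_{U_n}.
\]
Cancelling the equivalence $f^n$ in the second chain, we see that $U_n$ is good.

Set $W:=\bigcap_{n\geq0}U_n\supseteq K$. A compact set $C$ lies in all but finitely many of the $U_n$. Hence $W\cap C$ is open in $C$ for every compact $C$, and since $M$ is metrizable this implies that $W$ is open. Moreover $W\cup C\subseteq U_n$ for large $n$. So Claim 2 holds, and the rest of Section \ref{sec:main} applies unchanged.
\end{proof}

\appendix

\section{Background on ANRs and shape}\label{ap:shape}

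Here are the standard facts used above. All our ANRs are metrizable. Polyhedra, manifolds and open subsets of ANRs are ANRs \cite{hu}.

\medskip
(A1) {\it Neighbourhood extension} \cite{hu}. Let $K$ be a compact subset of a metrizable space $V$ and let $Y$ be an ANR. Every map $K\longrightarrow Y$ extends to an open neighbourhood of $K$, and two maps $V\longrightarrow Y$ that are homotopic on $K$ are homotopic on some open neighbourhood of $K$.

The first assertion holds for all closed subsets and characterizes ANRs. For the second, the two maps and the homotopy define a map on the closed subset $(V\times\{0,1\})\cup(K\times[0,1])$ of $V\times[0,1]$. This extends to a neighbourhood, which by compactness contains $U\times[0,1]$ for some open $U\supseteq K$.

\medskip
(A2) {\it Shape morphisms into ANRs} \cite[Chapter I]{ms}. Homotopy classes of maps induce shape morphisms functorially. If $Y$ is an ANR, each shape morphism $X\longrightarrow Y$ is induced by exactly one homotopy class of maps $X\longrightarrow Y$. This is the only property of the shape category that we use.

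\medskip
(A3) {\it Homotopy type of ANRs}. An ANR has the homotopy type of a CW complex \cite[Theorem 5, p.~317]{ms}. A separable ANR has the homotopy type of a countable, locally finite simplicial complex \cite[Theorem 1]{milnor}.

\medskip
(A4) {\it The Whitehead theorem} \cite[Theorem 4.5]{hatcher}. A map between CW complexes is a homotopy equivalence if it induces a bijection on path components and isomorphisms on $\pi_d$ for all $d\geq1$ and all basepoints. By (A3) the same holds for maps between ANRs.

\end{document}
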